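\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\head}[1]{\medbreak\noindent\textbf{\boldmath #1}\par\nobreak\smallskip}
\newcommand{\term}[1]{\textbf{\textit{#1}}}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{flatlemma}{Flattening Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Hopf}{\operatorname{Hopf}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\begin{document}

\title[Reading the generalized Gauss map from a diagram]{Reading the generalized Gauss map\\ from a link diagram:\\ {\footnotesize a short proof that Pontryagin's invariant is twice Milnor's}}
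\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{\textsc{Prologue}}}

{\small
\textbf{\textsc{Background.}} DeTurck, Gluck, Komendarczyk, Melvin, Nuchi, Shonkwiler and Vela-Vick \cite{Part2} attached to every three-component link in $\R^3$ a map from the 3-torus to the 2-sphere. They proved that its degrees are the pairwise linking numbers, and that its Pontryagin invariant is twice Milnor's triple linking number. Their argument reduces the theorem to its counterpart in $S^3$, whose proof takes up several sections of an earlier paper \cite{Part1}.

\textbf{\textsc{What we do here.}} We prove the theorem directly, with its signs and for arbitrary pairwise linking numbers, and recover the integral formulas that go with it.

\textbf{\textsc{What's new about this?}} Given any diagram of the link, a straight-line homotopy turns the generalized Gauss map into the direction of a cubic polynomial in the three points. The inverse image of the south pole then consists of coordinate circles in the 3-torus, indexed by crossings of the diagram. Pontryagin's invariant becomes a count of pairs of crossings, and Milnor's definition gives the same count. There is no passage to $S^3$, no special position beyond a generic projection, no induction, and no use of any classification of links.
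}

\section{Introduction}

\head{Setting the stage.}

Throughout, $L$ is a smooth, ordered, oriented link in $\R^3$. Its components $X$, $Y$, $Z$ are parametrized by $x(s)$, $y(t)$, $z(u)$, with $s,t,u\in\R/2\pi\Z$. Put
\[
p=\Lk(Y,Z),\qquad q=\Lk(Z,X),\qquad r=\Lk(X,Y),\qquad \Delta=\gcd(p,q,r),
\]
with $\Delta=0$ when all three vanish. Milnor \cite{Milnor54} showed that $p,q,r$ and the \term{triple linking number} $\mu(L)\in\Z/\Delta$ determine $L$ up to link homotopy.

The coordinates $(s,t,u)$ orient the 3-torus $T^3$, and the ordered pairs $(t,u)$, $(u,s)$, $(s,t)$ orient its coordinate subtori. Pontryagin \cite{Pontryagin} showed that a map $T^3\to S^2$ is determined up to homotopy by its degrees $p,q,r$ on these subtori and by a \term{Pontryagin invariant} $\nu\in\Z/2\Delta$. Both $\mu$ and $\nu$ are defined in Section~2.

\head{Background and motivation.}

The linking number of two curves is the degree of their Gauss map. Counting the inverse image of a pole turns this degree into a signed count of crossings. Our aim is to treat three curves in the same way.

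Two proofs of $\nu=2\mu$ for links in $S^3$ were announced in \cite{Announce}. The one completed in \cite{Part1} is an induction on delta moves. It uses a theorem of Murakami and Nakanishi \cite{MN}, the Seifert surface formula of Mellor and Melvin \cite{MM}, and an analysis of framed links in $T^3$ arising from links placed generically in an open book. The other, given in outline, compares the string link group of Habegger and Lin \cite{HL} with fundamental groups of spaces of maps $T^2\to S^2$. The case $p=q=r=0$ is due, up to sign, to Koschorke \cite{Koschorke}. The Euclidean theorem is deduced from the spherical one by the Bridge Lemma of \cite{Part2}.

We borrow several ideas. Computing $\nu$ from the framed inverse image of a pole, after passing to an asymmetric form of the map, is the strategy of \cite{Announce,Part1}. Our Flattening Lemma is proved by the same division into degenerate and nondegenerate triangles as the Bridge Lemma, and our cubic modifies an expression that occurs there. Formulas for $\mu$ that count pairs of crossings are due to Polyak and Viro \cite{PV} and Polyak \cite{Polyak}; see Kravchenko and Polyak \cite{KP} for Milnor invariants in general. Proposition~\ref{prop:mu} is such a formula, and we claim no novelty for it. Okuhara and Sakai \cite{OS}, following Brooks and Komendarczyk, obtain Polyak's formula by localizing a different object, a configuration space integral, at the crossings.

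The contribution of this note is the flattened map and the exact description of its framed inverse image. The results we quote are classical: the Wirtinger presentation, the well-definedness of $\mu$ and $\nu$, the Pontryagin construction, and two standard formulas for the Hopf invariant.

\head{The generalized Gauss map.}

Three distinct points $x,y,z\in\R^3$ form a triangle, possibly degenerate, with sides
\[
a=z-y,\qquad b=x-z,\qquad c=y-x.
\]
Following \cite{Part2}, set
\[
F=\frac a{|a|}+\frac b{|b|}+\frac c{|c|}
+\frac{b\times c}{|b||c|}+\frac{c\times a}{|c||a|}+\frac{a\times b}{|a||b|}.
\]
This vector is never zero, as the proof of the Flattening Lemma will show again. Evaluating $F/|F|$ at $(x(s),y(t),z(u))$ gives the \term{generalized Gauss map} $g_L\colon T^3\to S^2$.

\head{Statement of results.}

The following are the two theorems of \cite{Part2}.

\begin{theorem}\label{thm:A}
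For every three-component link $L$ in $\R^3$, the degrees of $g_L$ on the coordinate subtori are the linking numbers $p,q,r$, and
\[
\nu(g_L)\equiv 2\mu(L)\pmod{2\Delta}.
\]
\end{theorem}

Let $\omega$ be the rotation-invariant 2-form on $S^2$ of total area 1, and put $\omega_L=g_L^*\omega$. Define a vector field $V_L$ on $T^3$ by $\omega_L(v,v')=(v\times v')\cdot V_L$. Write its Fourier series, and that of the fundamental solution of the Laplacian, as
\[
V_L(\bx)=\sum_{\bn\in\Z^3}(\ba_\bn+i\bb_\bn)\,e^{i\bn\cdot\bx},
\qquad
\varphi(\bx)=\frac1{8\pi^3}\sum_{\bn\ne0}\frac{e^{i\bn\cdot\bx}}{|\bn|^2},
\]
where $\ba_\bn,\bb_\bn\in\R^3$.

\begin{theorem}\label{thm:B}
Suppose that $p=q=r=0$. Then $\omega_L$ is exact, and for any primitive $d^{-1}(\omega_L)$,
\begin{align}
\mu(L)&=\frac12\int_{T^3}d^{-1}(\omega_L)\wedge\omega_L \label{B1}\\
&=\frac12\int_{T^3\times T^3}V_L(\bx)\times V_L(\by)\cdot\nabla_\by\varphi(\bx-\by)\,d\bx\,d\by \label{B2}\\
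&=8\pi^3\sum_{\bn\neq0}\ba_\bn\times\bb_\bn\cdot\frac{\bn}{|\bn|^2}. \label{B3}
\end{align}
\end{theorem}

\section{Theorem A}

\head{Proof plan for Theorem A.}

After recalling the definitions, we deform $g_L$ to a map $\psi$ adapted to a diagram of $L$ and find the framed inverse image of the south pole. We then compute $\nu$ and $\mu$ in terms of the same sum $M$ over pairs of crossings.

\head{Recollection of the two invariants.}

\noindent\term{Milnor's invariant.} Let $G=\pi_1(\R^3-L)$, and let $\xi,\eta,\zeta\in G$ be positive meridians of $X,Y,Z$. For a word $w$ in these letters, let $m(w)$ be the sum of $\epsilon\epsilon'$ over all occurrences of a letter $\xi^{\epsilon}$ anywhere to the left of a letter $\eta^{\epsilon'}$, where $\epsilon,\epsilon'=\pm1$. Cancelling adjacent inverse letters does not change $m(w)$. If $w$ represents the longitude of $Z$ in $G/[[G,G],G]$, then $\mu(L)$ is the residue of $m(w)$ modulo $\Delta$. It is an isotopy invariant, independent of all choices \cite{Milnor57}.

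\noindent\term{Pontryagin's invariant.} The \term{Pontryagin link} of a smooth map to $S^2$ is the inverse image of a regular value. It is framed by pulling back a positive basis, and oriented so that its tangent followed by its framing is positive. Every framed link in $T^3$ arises in this way, and isotopic framed links give homotopic maps. The degrees of the map are the intersection numbers of its link with the coordinate subtori.

Two maps $f,f'\colon T^3\to S^2$ with the same degrees $p,q,r$ can be deformed to agree outside a ball. Their restrictions to the ball, with the orientation reversed for $f'$, glue to a map $S^3\to S^2$. The Hopf invariant of this map, taken modulo $2\Delta$, is denoted $\nu(f,f')$. It depends only on the homotopy classes of $f$ and $f'$, and $\nu(f,f'')=\nu(f,f')+\nu(f',f'')$; see \cite{Pontryagin,CRS}.

The Hopf invariant is the linking number of the Pontryagin link with its push-off along the framing. So if a framed link is altered inside a ball, $\nu$ changes by the resulting change in this linking number, computed by closing up the tangle in any fixed way. This gives two rules.
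\begin{itemize}
\item[(T)] A right-handed full twist in the framing raises $\nu$ by 1.
\item[(C)] Changing a crossing of sign $\epsilon$ lowers $\nu$ by $2\epsilon$, since each strand passes once through the push-off of the other.
\end{itemize}

As in \cite{Part1}, we make $\nu$ absolute by fixing base maps. Call a circle in $T^3$ parallel to the $s$-axis an \term{$s$-circle}, and likewise for $t$ and $u$. A link of such circles with constant framings is \term{standard} if its $s$-, $t$- and $u$-circles lie, respectively, in the disjoint tubes
\[
\{0<u<\pi<t<2\pi\},\qquad \{0<s<\pi<u<2\pi\},\qquad \{0<t<\pi<s<2\pi\}.
\]
The corresponding map can be taken constant outside the tubes and independent of the circle coordinate in each. Its homotopy class is therefore determined by its degrees $p,q,r$ on their cross-sections. Call this map $f_{pqr}$, and put $\nu(f)=\nu(f,f_{pqr})$. The placement of the tubes is immaterial: by (C), passing one through another changes $\nu$ by a multiple of $2\Delta$.

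\head{The diagram.}

Write $\R^3=\CC\times\R$, and let $\hat v\in\CC$ be the horizontal part of a vector $v$. An isotopy of $L$, or a shift of its parameters, changes $g_L$ only by a homotopy. So we may assume that $\hat x,\hat y,\hat z$ are immersed curves whose only multiple points are transverse double points, none at parameter value 0.

For distinct components $J$ and $K$, let $J/K$ be the set of crossings at which $J$ passes over $K$. The sign of a crossing is that of $\det(\text{upper tangent},\text{lower tangent})$, and the signs in $J/K$ add up to $\Lk(J,K)$.

If $S$ and $S'$ are two such sets, both involving the component $K$, put
\[
\langle S,S'\rangle_K=\sum\epsilon\epsilon' .
\]
The sum runs over pairs consisting of a crossing in $S$, of sign $\epsilon$, and a crossing in $S'$, of sign $\epsilon'$, with the first preceding the second as the parameter on $K$ goes from 0 to $2\pi$. The count we need is
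\[
M=\langle X/Z,\,Y/Z\rangle_Z+\langle Y/X,\,X/Z\rangle_X-\langle X/Y,\,Y/Z\rangle_Y .
\]

\head{Statement of the Flattening Lemma.}

Regard $a,b,c$ as functions on $T^3$, with horizontal parts
\[
A=\hat z-\hat y,\qquad B=\hat x-\hat z,\qquad C=\hat y-\hat x.
\]
Since $A+B+C=0$ and the diagram has no triple point, at most one of $A,B,C$ vanishes at any point of $T^3$. Define
\[
\boxed{\ \Psi=|A|^2\,c+|C|^2\,a.\ }
\]

\begin{flatlemma}
At every point of $T^3$, the segment from $F$ to $\Psi$ misses the origin. Hence $g_L$ is homotopic to $\psi=\Psi/|\Psi|$.
\end{flatlemma}

\head{Proof of the Flattening Lemma.}

Suppose first that $x,y,z$ are not collinear. Then $a$ and $c$ are independent, so $\Psi$ is a nonzero vector parallel to the plane of the triangle. The component of $F$ normal to that plane is a positive multiple of $a\times b=b\times c=c\times a\neq0$. Thus $F$ and $\Psi$ are linearly independent.

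Otherwise, write $a=\alpha e$, $b=\beta e$, $c=\gamma e$ with $e$ a unit vector. There is no triple point, so $\hat e\ne0$. The numbers $\alpha,\beta,\gamma$ are nonzero with sum zero, so exactly two of them have the same sign. Therefore
\begin{align*}
F&=(\sgn\alpha+\sgn\beta+\sgn\gamma)\,e=-\sgn(\alpha\beta\gamma)\,e,\\
\Psi&=|\hat e|^2\alpha\gamma(\alpha+\gamma)\,e=-|\hat e|^2\alpha\beta\gamma\,e .
\end{align*}
These are positive multiples of one another. \qed

\head{The Pontryagin link of the flattened map.}

Let $N(s)$ be the winding number of the plane curve $\hat y$ about the point $\hat x(s)$, that is, the winding number of $t\mapsto C(s,t)$ about 0.

\begin{proposition}\label{prop:link}
The south pole is a regular value of $\psi$. Its inverse image has one component for each crossing in $Y/Z$, $X/Z$ or $X/Y$, and no others. A crossing of sign $\epsilon$ contributes the following circle.
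\begin{itemize}
\item For a crossing in $Y/Z$ at parameters $(t_0,u_0)$: the $s$-circle with these coordinates, oriented by $\epsilon\,\partial_s$, with constant framing.
\item For a crossing in $X/Z$ at $(s_0,u_0)$: the $t$-circle with these coordinates, oriented by $\epsilon\,\partial_t$, whose framing has $2\epsilon N(s_0)$ right-handed twists relative to a constant one.
\item For a crossing in $X/Y$ at $(s_0,t_0)$: the $u$-circle with these coordinates, oriented by $\epsilon\,\partial_u$, with constant framing.
\end{itemize}
\end{proposition}

\begin{proof}
The horizontal part of $\Psi$ factors:
\[
\hat\Psi=A\bar AC+C\bar CA=AC(\bar A+\bar C)=-A\bar BC .
\]
So $\Psi$ is vertical exactly where one of $A,B,C$ vanishes, which happens along one coordinate circle for each crossing between distinct components.

Near the south pole, the \emph{conjugate} of the horizontal part is an orientation-preserving coordinate on $S^2$. Up to a positive factor, which affects neither orientations nor framings, $\psi$ is given in this coordinate by $W=-\bar AB\bar C$. Where one of $A,B,C$ vanishes, the other two are negatives of each other, and we obtain the following table.
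\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
\text{locus}&\Psi&\text{points down for}&dW&\text{normal coordinates}\\ \hline
A=0&|C|^2(z-y)&Y/Z&|C|^2\,d\bar A&(t,u)\\
B=0&|C|^2(z-x)&X/Z&\bar C^{\,2}\,dB&(u,s)\\
C=0&|A|^2(y-x)&X/Y&|A|^2\,d\bar C&(s,t)
\end{array}
\]
The Jacobians of $\bar A$, $B$, $\bar C$ in the listed normal coordinates are
\[
\det(\hat y',\hat z'),\qquad \det(\hat x',\hat z'),\qquad \det(\hat x',\hat y').
\]
In each case this is nonzero and has the sign $\epsilon$ of the crossing. That proves regularity and gives the orientations.

The differentials $d\bar A$, $dB$, $d\bar C$ are constant along their respective circles, so the framings in the first and third rows are constant. In the second row, the first framing vector $v(t)$ is characterized up to scale by the condition that $dB(v(t))$ be a positive multiple of $C(s_0,t)^2$. As $t$ goes once around, $C^2$ turns $2N(s_0)$ times, so $v$ turns $2\epsilon N(s_0)$ times in the oriented $(u,s)$-plane. Since $(t,u,s)$ is positively ordered, these turns count as right-handed twists.
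\end{proof}

\head{Computing Pontryagin's invariant.}

\begin{proposition}\label{prop:nu}
The degrees of $\psi$ are $p,q,r$, and $\nu(\psi)\equiv2M\pmod{2\Delta}$.
\end{proposition}

\begin{proof}
The subtorus $s=0$ meets only the $s$-circles, so the degree there is the sum of the signs in $Y/Z$, which is $p$. The other two degrees are $q$ and $r$ for the same reason. To find $\nu$, we make the link of Proposition~\ref{prop:link} standard and record how much $\nu$ drops.

First remove the twists. When $\hat x(s)$ crosses $\hat y$, the winding number $N(s)$ jumps by $\sgn\det(\hat y',\hat x')$. This is the sign of the crossing if it lies in $Y/X$, and the opposite sign if it lies in $X/Y$. By (T), untwisting lowers $\nu$ by
\begin{equation}\label{twist}
2\sum_{X/Z}\epsilon N(s_0)=2qN(0)+2\langle Y/X,\,X/Z\rangle_X-2\langle X/Y,\,X/Z\rangle_X .
\end{equation}

Next, regard $u\in(0,2\pi)$ as a height. Slide each $s$-circle from height $u$ to $u/2$, and each $t$-circle from height $u$ to $\pi+u/2$, simultaneously and at constant speeds. Parallel circles keep their order. No circle meets a $u$-circle, because distinct crossings have distinct parameters. An $s$-circle passes through a $t$-circle once if it started higher, and otherwise not at all. Just before such a passage, the circle directed by $\epsilon\,\partial_s$ lies over the one directed by $\epsilon'\partial_t$, in a crossing of sign $\epsilon\epsilon'$. By (C), this slide lowers $\nu$ by $2\langle X/Z,\,Y/Z\rangle_Z$.

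Repeat the slide twice, permuting $s\to t\to u\to s$ each time. This permutation preserves the orientation of $T^3$, and each slide changes only one coordinate. The resulting link is standard, and the three slides together have lowered $\nu$ by
\begin{equation}\label{slide}
2\langle X/Z,\,Y/Z\rangle_Z+2\langle X/Y,\,X/Z\rangle_X+2\langle Y/Z,\,X/Y\rangle_Y .
\end{equation}

Thus $\nu(\psi)$ is the sum of \eqref{twist} and \eqref{slide}, in which the terms $\langle X/Y,\,X/Z\rangle_X$ cancel. Also $\langle Y/Z,\,X/Y\rangle_Y+\langle X/Y,\,Y/Z\rangle_Y=pr$, since each pair of crossings occurs in exactly one order. Hence
\[
\nu(\psi)\equiv 2M+2pr+2qN(0)\equiv2M\pmod{2\Delta}.\qedhere
\]
\end{proof}

\head{Computing Milnor's invariant.}

\begin{proposition}\label{prop:mu}
$\mu(L)\equiv M\pmod\Delta$.
\end{proposition}

\begin{proof}
Use the Wirtinger presentation, with base point above the diagram and with $\xi,\eta,\zeta$ the meridians at parameter 0. To a crossing of sign $\epsilon$ attach the element $h^\epsilon$, where $h$ is the meridian of the upper arc. The meridian at any point of a component is $g^{-1}\kappa g$. Here $\kappa\in\{\xi,\eta,\zeta\}$ is the initial meridian of that component, and $g$ is the ordered product of the elements attached to its undercrossings so far. Up to a power of $\zeta$, the longitude of $Z$ is the ordered product of the elements attached to all undercrossings of $Z$.

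Modulo $[[G,G],G]$, the element $g^{-1}\kappa g$ depends only on the class of $g$ in $G/[G,G]$. So within $g$ we may replace each meridian by $\xi$, $\eta$ or $\zeta$, according to its component. The longitude is then represented by a word $w$ made of blocks, in the order of the crossings along $Z$: a block $g^{-1}\xi^\epsilon g$ for each crossing in $X/Z$, a block $g^{-1}\eta^\epsilon g$ for each crossing in $Y/Z$, and conjugates of powers of $\zeta$.

Pairs of letters from different blocks enter $m(w)$ only through the exponent sums of the blocks. They contribute $\langle X/Z,\,Y/Z\rangle_Z$ in total.

Since $m(g^{-1}g)=0$, the contribution from within a block is that of the pairs involving its middle letter. For a conjugate of a power of $\zeta$, this is zero. For $g^{-1}\xi^\epsilon g$, it is $\epsilon$ times the exponent sum of $\eta$ in $g$. That exponent sum adds up the signs of the crossings in $Y/X$ that come earlier on $X$, so these blocks contribute $\langle Y/X,\,X/Z\rangle_X$. For $g^{-1}\eta^\epsilon g$, it is $\epsilon$ times the exponent sum of $\xi$ in $g^{-1}$, so these blocks contribute $-\langle X/Y,\,Y/Z\rangle_Y$. Altogether $m(w)=M$.
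\end{proof}

\head{Proof of Theorem A.}

By the Flattening Lemma, $g_L$ and $\psi$ have the same invariants. By Propositions~\ref{prop:nu} and~\ref{prop:mu}, the degrees are $p,q,r$, and $\nu(g_L)\equiv2M\equiv2\mu(L)\pmod{2\Delta}$. \qed

Subtracting gives $\nu(g_L,g_{L'})\equiv2\mu(L)-2\mu(L')$ for any two links with the same pairwise linking numbers. This form of the theorem makes no reference to base maps.

\head{A sample computation.}

Draw the Borromean rings as three counterclockwise circles in a Venn diagram, with the centers of $X,Y,Z$ in counterclockwise order, and with $X$ over $Y$, $Y$ over $Z$, and $Z$ over $X$. Then $X/Z$ is empty. Starting from its outer arc, $Y$ meets crossings in $Y/Z$, $X/Y$, $Y/Z$, $X/Y$, with signs $-,+,+,-$. So $\mu=M=-1$.

The Pontryagin link has two $s$-circles and two $u$-circles, which alternate in the $t$-direction. Changing the negative crossing between the middle two lets the circles cancel in pairs, so $\nu=-2$.

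\section{Theorem B}

\head{Proof plan for Theorem B.}

The passage from Theorem~A to Theorem~B follows the route of \cite{Part1,Part2}, and we include it for completeness. It rests on Whitehead's formula \cite{Whitehead}: if $f\colon S^3\to S^2$ is smooth and $d\theta=f^*\omega$, then $\Hopf(f)=\int_{S^3}\theta\wedge d\theta$.

\head{Proof of Theorem B, formula \eqref{B1}.}

If a smooth map $g\colon T^3\to S^2$ has all three degrees zero, then $g^*\omega=d\theta$ for some $\theta$. Put $I(g)=\int_{T^3}\theta\wedge d\theta$. Adding a closed form to $\theta$ changes the integrand by an exact form, so $I(g)$ is well defined. For a smooth homotopy $H$ of such maps, $H^*\omega=d\Theta$ is exact on $T^3\times[0,1]$, and $d(\Theta\wedge d\Theta)=H^*(\omega\wedge\omega)=0$. By Stokes' theorem, $I$ is a homotopy invariant.

By Theorem~A, the degrees of $g_L$ vanish, so the relevant base map is constant. Thus $g_L\simeq f\circ\sigma$, where $\sigma\colon T^3\to S^3$ is a smooth degree-one map collapsing the complement of a ball, and $\Hopf(f)=\nu(g_L)$. Pulling back Whitehead's formula by $\sigma$ gives $I(g_L)=\nu(g_L)=2\mu(L)$. \qed

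\head{Proof of Theorem B, formulas \eqref{B2} and \eqref{B3}.}

Put $\bc_\bn=\ba_\bn+i\bb_\bn$. Since $\omega_L$ is smooth and exact, these coefficients decay rapidly, $\bc_0=0$, and $\bn\cdot\bc_\bn=0$. The field
\[
U=\curl(\varphi*V_L)=\sum_{\bn\ne0}\frac{i\,\bn\times\bc_\bn}{|\bn|^2}\,e^{i\bn\cdot\bx}
\]
therefore satisfies $\curl U=V_L$. Its dual 1-form is a primitive of $\omega_L$, so \eqref{B1} reads
\[
2\mu(L)=\int_{T^3}U\cdot V_L\,d\bx .
\]
The only singularity of $\varphi$ is of Newtonian type, so $\nabla\varphi$ is integrable and
\[
U(\bx)=\int_{T^3}V_L(\by)\times\nabla_\by\varphi(\bx-\by)\,d\by .
\]
Substituting this gives \eqref{B2}. Applying Parseval's identity instead, with $\bc_\bn\times\bar\bc_\bn=-2i\,\ba_\bn\times\bb_\bn$, gives
\[
2\mu(L)=8\pi^3\sum_{\bn\ne0}\frac{i\,\bn\cdot(\bc_\bn\times\bar\bc_\bn)}{|\bn|^2}
=16\pi^3\sum_{\bn\ne0}\ba_\bn\times\bb_\bn\cdot\frac\bn{|\bn|^2},
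\]
which is \eqref{B3}. \qed

\section*{Epilogue}

\head{Where does the flattened map come from?}

Invert space in the unit sphere centered at $y$. The vector from the image of $x$ to the image of $z$ is $c/|c|^2+a/|a|^2$, which points along $|a|^2c+|c|^2a$. This is the ordinary Gauss map of $X$ and $Z$ after a moving point of $Y$ has been sent to infinity. It is the Euclidean analogue of the asymmetric map of \cite{Announce,Part1}. With the letters permuted, it is also the tangential part of the expression in the proof of the Bridge Lemma.

Now press the link toward the plane of its diagram, and rescale the vertical direction of the target to compensate. In the limit, the lengths $|a|$ and $|c|$ are replaced by those of their shadows, and the result is $\Psi$. The Flattening Lemma lets us go there in one step, without taking a limit.

The Euclidean symmetry of $g_L$, which matters for the integrals, is lost on the way. In exchange, the horizontal part of the map becomes the product $-A\bar BC$, and its zeros are the crossings of the diagram.

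\end{document}
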